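\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\EMPH}[1]{\textbf{\emph{#1}}}
\newcommand{\dart}[2]{#1\mathord\rightarrow#2}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\slack}{\mathit{slack}}
\newcommand{\key}{\mathit{key}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\Top}{\mathit{top}}
\newcommand{\len}{\mathit{len}}
\newsavebox{\algobox}
\newenvironment{algo}
 {\begin{lrbox}{\algobox}\begin{minipage}{0.8\linewidth}
  \begin{tabbing}\qquad\=\qquad\=\kill}
 {\end{tabbing}\end{minipage}\end{lrbox}
  \begin{center}\fbox{\usebox{\algobox}}\end{center}}

\title{Multiple-Source Shortest Paths in Embedded Graphs\\ by Greedy Pivoting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
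\maketitle

\begin{abstract}
Fix a face $f$ of an $n$-vertex directed graph with non-negative edge weights
on a surface of genus~$g$. Cabello, Chambers, and Erickson showed that after
randomized preprocessing in $O(gn\log n)$ time, the distance from any vertex
of~$f$ to any vertex of the graph can be found in $O(\log n)$ time. We give a
short proof of their theorem. To pass from one source to the next, we
repeatedly pivot the edge of most negative slack into the current tree,
breaking ties by the tree distance from the root to its head. A single dynamic
dual tree supplies that edge. The proof uses no parametric shortest paths, cut
graphs, covering spaces, or genericity assumptions. As a result, the time bound
holds deterministically, for arbitrary non-negative weights, on orientable and
non-orientable surfaces alike.

\bigskip\noindent
\textbf{Keywords:} shortest paths, graphs on surfaces, network simplex,
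dynamic trees
\end{abstract}

\section{Introduction}

Fix a face $f$ of an $n$-vertex directed graph $G$ that has non-negative edge
weights and is embedded on a surface of genus $g$. The \emph{multiple-source
shortest-path} problem asks for a data structure that reports the distance from
any vertex of $f$ to any vertex of $G$. Cabello, Chambers, and
Erickson~\cite{cce} proved that $O(gn\log n)$ preprocessing time suffices, with
high probability, for $O(\log n)$ query time. This paper gives a simpler proof,
which also makes the algorithm deterministic. (In asymptotic bounds, $g$ stands
for $\max\{g,1\}$.)

Klein~\cite{klein05} solved the planar problem in $O(n\log n)$ time. His
algorithm visits the sources in order around $f$ and turns each shortest-path
tree into the next by \emph{pivots}, each of which changes the parent of one
vertex. The planar case has since been simplified. Klein~\cite{klein26}
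recently gave a new analysis, based on the regions enclosed by fundamental
cycles. Das, Kipouridis, Probst Gutenberg, and Wulff-Nilsen~\cite{dkpw} gave a
divide-and-conquer algorithm, which uses the Jordan curve theorem to find edges
that can be contracted and the linear-time planar shortest-path algorithm
of~\cite{hkrs} to reach the same time bound. Neither paper treats positive
genus.

Positive genus raises two difficulties. First, the edges outside a spanning
tree no longer form a dual tree. Cabello et al.\ slide the source continuously
along each edge, decompose the dual complement into a \emph{grove} of $O(g)$
dynamic trees, and keep track of the relevant trees with a priority queue and
an embedded reduced cut graph. They reach non-orientable surfaces through a
double cover. Second, the planar tie-breaking rules~\cite{klein05,ek} have no
obvious analogue. Cabello et al.\ therefore make the weights generic, either at
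random or by a lexicographic perturbation that raises the running time to
$O(gn\log^2 n)$. Erickson, Fox, and Lkhamsuren~\cite{efl} later ran the same
algorithm with a homological perturbation, in $O(g^2n\log n)$ time. We know of
no earlier deterministic $O(gn\log n)$ bound for arbitrary weights and genus.

We avoid both difficulties. We always pivot the edge of most negative slack,
and among tied edges we take one whose head is nearest the root. With this
rule, an edge leaves the tree only if it lies on \emph{no} shortest path from
the new source (Section~\ref{S:rule}). Euler's formula shows that this happens
to each edge $O(g)$ times, whether or not shortest paths are unique. Since the
rule asks for a minimum over \emph{all} edges, we never need to locate the
boundary between the updated and the outdated vertices. We keep the minimum in
one dual spanning tree, and we repair that tree wherever a pivot disturbs one
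of the $O(g)$ edges that belong to neither tree. Each such edge is disturbed at
most twice per source (Section~\ref{S:surfaces}). Finally, a short recursion
turns the list of pivots into the query structure (Section~\ref{S:queries}).

Several ingredients are borrowed. The plan of the analysis, with $O(g)$ pivots
per edge and $O((g+k)\log n)$ time for a source that needs $k$ pivots, is that
of Cabello et al. So is the use of the fact that each vertex is updated only
once per source, and in the absence of ties our pivots are essentially theirs.
Choosing the most negative slack is Dantzig's simplex rule, whose close
relation to Dijkstra's algorithm is classical~\cite{dgkk}. Dynamic tree-cotree
decompositions are due to Eppstein~\cite{eppstein}, our cluster summaries are
in the style of Frederickson~\cite{fred}, and the query structure adapts the
contraction scheme of Das et al.~\cite{dkpw}. Our contribution is the
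tie-breaking argument and its implementation with one dual tree. Apart from
Dijkstra's algorithm, the only results that we use without proof are the
standard facts in Section~\ref{S:background}. We do not revisit the
applications to shortest cycles in~\cite{cce}.

\section{Background}
\label{S:background}

\subsection{Surfaces and Embeddings}

\paragraph{Embeddings.}
Directed edges are called \EMPH{darts}; the dart $\dart xy$ has tail $x$, head
$y$, and weight $w(\dart xy)$. Each undirected edge carries at most one dart in
each direction. The undirected graph underlying $G$ is simple, has $n\ge3$
vertices, and is given with a cellular embedding (every face is an open disk)
on a compact connected surface $\Sigma$. We cap any boundary components of
$\Sigma$ with disks. The \EMPH{Euler genus} $\gamma$ equals $2g$ if $\Sigma$ is
orientable and $g$ otherwise.

By Euler's formula, a simple graph with $N\ge3$ vertices embedded on $\Sigma$,
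cellularly or not, has at most $3N-6+3\gamma$ edges, and at most
$2N-4+2\gamma$ edges if it is bipartite~\cite{mt}. If $g>n$, then $G$ has
$O(g)$ edges, so we can run Dijkstra's algorithm from every vertex and store
all the trees in $O(gn\log n)$ time. Hence we assume that $g\le n$, and $G$ has
$O(n)$ edges.

\paragraph{Trees and cotrees.}
The dual graph has a node for each face and, for each edge, a dual edge joining
the faces on its two sides. A \EMPH{tree-cotree decomposition} $(T,C,L)$
partitions the edges of a cellularly embedded graph into a spanning tree $T$, a
set $C$ whose duals form a spanning tree $C^*$ of the dual graph, and a
leftover set $L$. Any spanning tree $T$ extends to such a decomposition by a
search of the dual graph, and Euler's formula gives
$|L|=\gamma$~\cite{eppstein}.

\subsection{Weights}

We only add, subtract, and compare weights, at unit cost. We may assume that
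\emph{$G$ is strongly connected and its weights are positive}. For the first
property, let $W$ exceed the sum of all weights, and give each edge its missing
dart, if any, with weight $W$. A distance of at least $W$ then means
``unreachable''. For the second, replace each weight $w$ by the pair $(w,1)$.
Pairs are added coordinatewise and compared lexicographically, so the first
coordinate of a distance is the original distance. Shortest paths need not be
unique. We write $\dist(u,v)$ for the distance from $u$ to $v$ in $G$, and we
set $M:=(nW,0)$, which exceeds every distance.

\subsection{Dynamic Forest Data Structures}

We use two deterministic, linear-space data structures for abstract forests on
$N$ nodes. Each can be built in $O(N\log N)$ time.

\paragraph{Euler-tour trees \cite{hk,tarjan}.}
This structure holds a rooted tree with a label at each vertex. In $O(\log N)$
time, it can read a label, add a common value to all labels in a subtree, give
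a subtree a new parent, or mark or unmark a vertex. It lists the $k$ marked
vertices of a subtree in $O((k+1)\log N)$ time. (It is a balanced search tree
over the Euler tour, in which each subtree is an interval.)

\paragraph{Topology trees \cite{fred}.}
This structure holds a forest of maximum degree three. A \EMPH{cluster} is a
connected set of nodes with at most three forest edges leaving it. Each
component is represented by a hierarchy of clusters of height $O(\log N)$. The
root is the whole component, the leaves are the single nodes, and each non-leaf
cluster is the disjoint union of its one or two children. Inserting or deleting
a forest edge takes $O(\log N)$ time and replaces $O(\log N)$ clusters with new
ones. By comparing roots, we can test in $O(\log N)$ time whether two nodes are
connected.

\section{Algorithm for Arbitrary Graphs}
\label{S:rule}

Let $s_1,\dots,s_h$ be the distinct vertices of $f$, in order of first
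appearance along its boundary walk. This section describes how we pass from one
source to the next. It makes no further use of the embedding.

\subsection{Moving the Source}

Let $G_i$ be the graph obtained from $G$ by adding a root $r$ and, for each
$j\le i$, a dart $\dart r{s_j}$ of weight $-jM$. No dart enters $r$. Let
$d_i(v)$ be the distance from $r$ to $v$ in $G_i$. By the choice of $M$, every
shortest path in $G_i$ from $r$ to a vertex $v\ne r$ begins with
$\dart r{s_i}$, and so
\begin{equation}\label{E:shift}
  d_i(v)=\dist(s_i,v)-iM.
\end{equation}
A dart $\dart xy$ is \EMPH{tight} in $G_i$ if $d_i(x)+w(\dart xy)=d_i(y)$.

We maintain a spanning tree $T$ directed away from $r$. The \EMPH{label}
$\ell(v)$ is the length of the path from $r$ to $v$ in $T$. For each dart,
define
\[
  \slack(\dart xy):=\ell(x)+w(\dart xy)-\ell(y),
  \qquad
  \key(\dart xy):=\bigl(\slack(\dart xy),\ \ell(y)\bigr).
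\]
Keys are compared lexicographically. Darts of $T$ have slack zero, and a dart
with negative slack is \EMPH{tense}.

Suppose $\dart xy$ is tense, and let $S$ be the vertex set of the subtree
rooted at $y$. Since the weights in $G$ are positive, $x\notin S$. To
\EMPH{pivot} $\dart xy$ is to insert it into $T$ and \EMPH{evict} the tree dart
that previously entered~$y$. This adds the negative number $\slack(\dart xy)$
to every label in $S$ and changes no other label. We say that the pivot
\EMPH{moves} the vertices of $S$.

The initial tree $T_1$ consists of $\dart r{s_1}$ and a shortest-path tree of
$G$ rooted at $s_1$, found by Dijkstra's algorithm. For $i=2,\dots,h$ we run
the following procedure and call the resulting tree $T_i$. Ties between equal
keys are broken arbitrarily.

\begin{algo}
\underline{$\textsc{Phase}(i)$:}\\
\> add the dart $\dart r{s_i}$ to the graph\\
\> while some dart is tense\\
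\>\> pivot a dart of minimum key
\end{algo}

\subsection{Every Eviction Is Necessary}

\begin{lemma}\label{L:phase}
The following statements hold for each $i\ge2$.
\begin{itemize}
\item[(a)] Phase $i$ moves each vertex at most once, and $T_i$ is a
shortest-path tree of $G_i$.
\item[(b)] Every dart evicted in phase $i$ is tight in $G_{i-1}$ but not in
$G_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $d=d_{i-1}$ and $d'=d_i$. By induction on $i$, the phase starts with
$\ell=d$. Labels are lengths of paths in $G_i$, so $\ell\ge d'$ throughout.
Call a vertex $v$ \emph{done} if $\ell(v)=d'(v)$, and \emph{waiting} otherwise.
Moving a vertex lowers its label, so a done vertex is never moved. We show, by
induction on the pivots, that every vertex that is moved becomes done. In
particular, each waiting vertex $v$ still has its label $d(v)$ and its parent
dart from $T_{i-1}$.

If no vertex is waiting, then $T$ is a shortest-path tree, no dart is tense,
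and the phase ends. Otherwise, define
\[
  \rank(v):=\bigl(d'(v)-d(v),\ d(v)\bigr),
\]
and let $\rho$ be the lexicographically smallest rank of a waiting vertex. The
first coordinate of $\rho$ is negative. We claim:
\begin{equation}\tag{$*$}
  \text{if $v$ is waiting, $\rank(v)=\rho$, and $\dart uv$ is tight in $G_i$,
  then $\key(\dart uv)=\rho$.}
\end{equation}
It suffices to show that $u$ is done, because then
$\ell(u)+w(\dart uv)=d'(v)$. The root is done, so let $u\ne r$. From
$d'(v)=d'(u)+w(\dart uv)$ and $d(v)\le d(u)+w(\dart uv)$ we get
$d'(u)-d(u)\le d'(v)-d(v)$. If equality holds, then
$d(u)=d(v)-w(\dart uv)<d(v)$. In either case $\rank(u)<\rho$, so $u$ is done.

Every vertex other than $r$ has an incoming dart that is tight in $G_i$. By
$(*)$, some dart is therefore tense, and the algorithm pivots a tense dart
$\dart xy$ with key at most $\rho$. Since
$\ell(y)>\ell(x)+w(\dart xy)\ge d'(y)$, the vertex $y$ is waiting, and
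\[
  \rho\ \le\ \rank(y)\ \le\ \key(\dart xy)\ \le\ \rho.
\]
Thus $\rank(y)=\rho$ and $\slack(\dart xy)=d'(y)-d(y)$. Any vertex $v$ moved by
this pivot was waiting, so $\rank(v)\ge\rank(y)$, and its new label is
\[
  d(v)+\bigl(d'(y)-d(y)\bigr)\ \le\ d(v)+\bigl(d'(v)-d(v)\bigr)\ =\ d'(v).
\]
Hence $v$ becomes done. This completes the induction and proves (a).

The evicted dart is the parent dart of $y$ in $T_{i-1}$, so it is tight in
$G_{i-1}$. Just before the pivot its slack was zero, so its key was not $\rho$.
By $(*)$ with $v=y$, it is not tight in $G_i$.
\end{proof}

\section{Algorithm for Embedded Graphs}
\label{S:surfaces}

We now use the embedding, first to carry out the pivots and then to count them.
Place $r$ inside $f$, join it to the first appearance of each $s_j$ on the
boundary walk, and add diagonals until every face is a triangle. The resulting
multigraph $H$ has $O(n)$ edges. The diagonals carry no darts, and the edge
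$rs_j$ carries none before phase $j$.

We maintain a tree-cotree decomposition $(T,C,L)$ of $H$, where $T$ is the
current tree. We store $T$ and its labels in an Euler-tour tree. Each vertex
keeps a list of its incident edges in $L$ and is marked when that list is
non-empty. The dual tree $C^*$ has maximum degree three, and we store it in a
topology tree.

\subsection{Maintaining a Minimum Key}

One pivot may change a great many keys. We therefore store with each cluster of
$C^*$ only information that most pivots leave intact.

Let $K$ be a cluster. Take a separate copy of each triangle in $K$, and glue
the copies along those edges of $C$ that lie between two triangles of $K$. The
gluing follows a tree, so the result is a triangulated polygon $P_K$ with all
its vertices on its boundary, whether or not $\Sigma$ is orientable. We call
these vertices \EMPH{corners}. Corners and edges of $P_K$ are copies of
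vertices and edges of $H$, and they inherit labels, darts, and keys from $H$.

A boundary edge of $P_K$ is a \EMPH{door} if it is a copy of an edge in $C$,
and a \EMPH{wall} otherwise. Doors correspond to the edges of $C^*$ that leave
$K$, so there are at most three. Deleting the doors from the boundary cycle
leaves at most three components, which we call \EMPH{chains}. A chain may be a
single corner. A \EMPH{local labeling} is a function on the corners that
differs from $\ell$ by a constant on each chain.

A \EMPH{summary} of $K$ consists of the following $O(1)$ items, for some local
labeling:
\begin{itemize}
\item for each ordered pair $(A,B)$ of chains, possibly equal, a dart of
minimum key among the darts of $P_K$ with tail on $A$ and head on $B$, if there
are any;
\item for each end of each of these darts, and for each end of each door, its
chain and its local label.
\end{itemize}

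\begin{lemma}\label{L:summary}
Summaries have the following properties.
\begin{itemize}
\item[(a)] A summary of the root cluster contains a dart of minimum key in the
whole graph.
\item[(b)] A summary remains valid under any change of labels that preserves
the difference between the labels at the two ends of every wall.
\item[(c)] In $O(1)$ time, we can compute a summary of a single triangle from
its labels, and a summary of any other cluster from summaries of its children.
\end{itemize}
\end{lemma}

\begin{proof}
The polygon of the root contains a copy of every dart. It has no doors and
hence only one chain, which proves (a).

If we add a constant to the labels on each chain, then the keys of all darts
from a chain $A$ to a chain $B$ change by the same vector, so their order is
unchanged. The change in (b) has this form, because each chain is connected by
walls, and the old local labeling is still a local labeling. This proves (b).
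It also shows that local labels suffice to compare darts from $A$ to $B$.

In (c), the only non-trivial case is a cluster $K$ with two children. Then
$P_K$ is obtained by gluing their polygons along one door, which identifies two
pairs of corners. All walls and all other doors remain. Consider the two pairs
in turn. If the corners of a pair lie on different chains, add a constant to
the local labels on one chain so that the two corners agree, and merge the
chains. (If they already lie on the same chain, they already agree.) We now
have the chains of $K$ and a local labeling, at the cost of changing $O(1)$
stored values. Each dart of $P_K$ belongs to a child, and each chain of a child
lies within a chain of $K$. So for each pair of chains of $K$, we find a dart
of minimum key by comparing the appropriate darts among the at most $18$ stored
by the children.
\end{proof}

For a non-empty set $X$ of edges, $\textsc{Refresh}(X)$ recomputes, from the
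bottom up, the summaries of all newly created clusters and of all clusters that
contain a triangle with a side in $X$. There are at most $2|X|$ such triangles.
Each needs three label queries and lies in $O(\log n)$ clusters. Thus, after
$O(1)$ changes to $C^*$, a call takes $O(|X|\log n)$ time.

\subsection{Pivoting Quickly}

When phase $i$ adds its new dart, we call $\textsc{Refresh}(\{rs_i\})$. We then
repeatedly read a dart of minimum key from the root summary and, if it is
tense, pivot it as follows.

\begin{algo}
\underline{$\textsc{Pivot}(\dart xy)$:}\\
\> let $S$ be the subtree of $y$, and let $e$ be the edge from $y$ to its
   parent\\
\> $F\gets\{e\}\cup\{\text{edges of $L$ with an endpoint in $S$}\}$\\
\> add $\slack(\dart xy)$ to all labels in $S$\\
\> replace $e$ by $xy$ in $T$, and add $e$ to $L$\\
\> if $xy\in L$\\
\>\> delete $xy$ from $L$\\
\> else\\
\>\> delete $xy$ from $C$\\
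\>\> transfer from $L$ to $C$ an edge of $F$ whose dual reconnects $C^*$\\
\> $\textsc{Refresh}(F\cup\{xy\})$
\end{algo}

\begin{lemma}\label{L:pivot}
\textsc{Pivot} restores the tree-cotree decomposition and all summaries in
$O(|F|\log n)$ time.
\end{lemma}

\begin{proof}
Say that an edge \emph{crosses} if it has exactly one endpoint in $S$. Both $e$
and $xy$ cross, and they are distinct because the dart of $e$ into $y$ is not
tense. Before the pivot, $e$ is the only crossing edge in $T$. Therefore
\begin{equation}\label{E:cross}
  \text{every crossing edge that is not in $C$ before the pivot belongs to $F$.}
\end{equation}

Suppose $xy\in C$. Deleting its dual from $C^*$ splits the triangles into two
classes. Let $Z$ be the set of edges that have different classes on their two
sides; the only edge of $C$ in $Z$ is $xy$. As we circle any vertex, the class
changes an even number of times, so every vertex has even degree in $Z$.
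Summing these degrees over $S$ shows that $Z$ has an even number of crossing
edges. One is $xy$, so there is another, and it belongs to $F$ by
\eqref{E:cross}. Its dual reconnects $C^*$. Thus the procedure always produces
a tree-cotree decomposition.

A cluster that is not refreshed has the same triangles, doors, and walls as
before, and none of its walls is a copy of an edge in $F$. By \eqref{E:cross},
each wall has both ends or neither end in $S$. The summary remains valid by
Lemma~\ref{L:summary}(b).

We find $F$ by listing the marked vertices of $S$, and we find the reconnecting
edge with at most $|F|$ connectivity tests. The remaining work is $O(1)$ forest
operations and one call to \textsc{Refresh}.
\end{proof}

\begin{corollary}\label{C:phase}
A phase with $k$ pivots takes $O((g+k)\log n)$ time.
\end{corollary}

\begin{proof}
The phase starts with $|L|=\gamma$, and each pivot adds one edge to $L$, so at
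most $\gamma+k$ edges belong to $L$ at some time during the phase. Apart from
$e$, an edge is put into $F$ only when it is in $L$ and one of its endpoints is
moved. By Lemma~\ref{L:phase}(a), this happens to each edge at most twice. The
sets $F$ therefore have total size at most $k+2(\gamma+k)$.
\end{proof}

\subsection{Moving Around a Face}

It remains to count the pivots. We use the familiar fact that $K_{3,t}$ embeds
on $\Sigma$ only if $t=O(g)$.

\begin{lemma}\label{L:count}
For each dart $\dart xy$ of $G$, there are at most $2\gamma+2$ indices $i$ such
that $\dart xy$ is tight in $G_{i-1}$ but not in $G_i$.
\end{lemma}

\begin{proof}
Let $A$ be the set of vertices of $G$ that have some shortest path to $y$
ending with $\dart xy$, and let $B$ be the set of all other vertices of $G$. By
\eqref{E:shift}, the dart is tight in $G_i$ if and only if $s_i\in A$. If
$v\in A$, then a path witnessing this stays in $A$ from $v$ to $x$. If
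$v\in B$, then a shortest path from $v$ to $y$ stays in $B$, since otherwise we
could reroute it through $\dart xy$ at no cost. So each of $A$ and $B$ is empty
or induces a connected undirected subgraph.

Suppose that $t\ge1$ distinct edges on the boundary of $f$ join $A$ to $B$.
Subdivide these edges, and join the $t$ subdivision vertices to a new vertex
inside $f$. Contracting spanning trees of $A$ and $B$ and deleting unneeded
edges gives an embedding of $K_{3,t}$ on $\Sigma$. Hence
$3t\le2(t+3)-4+2\gamma$, that is, $t\le2\gamma+2$.

The boundary walk of $f$ uses each edge at most twice. Being closed, it steps
from $A$ to $B$ as often as from $B$ to $A$. So it steps from $A$ to $B$ at
most $2\gamma+2$ times. Each index $i$ with $s_{i-1}\in A$ and $s_i\in B$
requires its own such step, between the first appearances of $s_{i-1}$ and
$s_i$.
\end{proof}

\begin{corollary}\label{C:total}
The algorithm performs $O(gn)$ pivots and runs in $O(gn\log n)$ time.
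\end{corollary}

\begin{proof}
Each pivot evicts a dart and moves its head, so by Lemma~\ref{L:phase}(a) no
dart is evicted twice in one phase. By Lemmas~\ref{L:phase}(b)
and~\ref{L:count}, each of the $O(n)$ darts of $G$ is evicted at most
$2\gamma+2$ times. The dart $\dart r{s_j}$ is tight only in $G_j$, so it is
evicted at most once. Computing $T_1$ and building the data structures takes
$O(n\log n)$ time. Now sum Corollary~\ref{C:phase} over the $h-1<n$ phases.
\end{proof}

\section{Answering Queries}
\label{S:queries}

The trees $T_1,\dots,T_h$ are now described by $T_1$ and a list of parent
changes, one per pivot. Following Das et al.~\cite{dkpw}, we recursively halve
the range of sources and contract the darts common to all trees in the range.
Because the trees are already known, this step needs neither topology nor
shortest-path computations.

\begin{lemma}\label{L:query}
Given $T_1$ and a chronological list of $p$ parent changes that produce
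$T_2,\dots,T_h$, we can build the following data structure in
$O(n+(p+h)\log h)$ time and space. Given $i$ and $v$, it returns the length of
the path from $r$ to $v$ in $T_i$ in $O(\log h)$ time, and the path itself in
$O(1)$ additional time per dart.
\end{lemma}

\begin{proof}
A \emph{history} over an interval $I$ of indices is a set of vertices
containing $r$, with a list of \emph{records} for each vertex other than $r$. A
record consists of a subinterval of $I$, a parent, and a length. The
subintervals in each list partition $I$, and for each $i\in I$, the records
that cover $i$ form a weighted tree rooted at $r$. The input is a history over
$[1,h]$ with $n+p$ records.

We process a history as follows. Call a vertex \emph{steady} if it has exactly
one record. The records of steady vertices are common to all the trees, so they
form a forest, whose roots are $r$ and the other non-steady vertices. In one
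traversal, compute and store for each vertex $v$ the root $\Top(v)$ of its
component and the length $\len(v)$ of the path from $\Top(v)$ to $v$. Then
discard the steady vertices. In each remaining record, replace the parent $u$
by $\Top(u)$ and add $\len(u)$ to the length. In each tree, this attaches every
surviving vertex other than $r$ to its nearest surviving proper ancestor and
preserves its distance from $r$. If $|I|=1$, only $r$ survives and we stop.
Otherwise, restrict the new history to each half of $I$ and recurse. Each
surviving vertex keeps pointers to its two copies.

To answer a query, follow the intervals that contain $i$, starting from
$[1,h]$. At each one, add $\len(v)$ to a running total and replace $v$ by
$\Top(v)$. The total plus the distance from $r$ to the current vertex in $T_i$
never changes, and at the end the current vertex is $r$. This takes $O(\log h)$
time.

Let $p_I$ be the number of parent changes between consecutive indices of $I$. A
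vertex with $c$ such changes has $c+1$ records, and these survive only if
$c\ge1$. So at most $2p_I$ records survive, and each half of $I$ is processed
in $O(1+p_I)$ time, not counting deeper calls. The intervals at any one depth
are disjoint, so each depth after the first costs $O(p+h)$.

Finally, every length we compute stands for a path that is empty, a single
dart, or the concatenation of two earlier paths. When both parts are non-empty,
store pointers to them; when one is empty, reuse the other. A path with $k$
darts then unfolds as a binary tree with $k$ leaves, in $O(k)$ time.
\end{proof}

By \eqref{E:shift}, adding $iM$ to the length of the path from $r$ to $v$ in
$T_i$ gives $\dist(s_i,v)$, and removing its first dart gives a shortest path
from $s_i$ to $v$. Corollary~\ref{C:total} and Lemma~\ref{L:query}, with
$p=O(gn)$ and $h\le n$, now give the main result.

\begin{theorem}
Suppose we are given an $n$-vertex directed graph $G$ with arbitrary
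non-negative weights, a cellular embedding of $G$ on an orientable or
non-orientable surface of genus $g$, and a face $f$. A deterministic algorithm
builds, in $O(gn\log n)$ worst-case time and space, a data structure that
reports, for any vertex $u$ of $f$ and any vertex $v$ of $G$:
\begin{itemize}
\item the distance from $u$ to $v$, in $O(\log n)$ time;
\item a shortest path from $u$ to $v$, if one exists, in $O(\log n+k)$ time,
where $k$ is its number of edges.
\end{itemize}
\end{theorem}

\end{document}
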